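\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ab}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\di}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
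\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\wJ}{\widehat J}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{\Large\bf The fundamental theorems for algebraic Yangian invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the algebraic invariants of the Yangians associated with $\osp_{2m+2|2m}$ and
$\sll_{m|m}$ acting on any number of oscillator sites. Every such invariant is a linear
combination of on-shell functions. For generic kinematics we identify the space of these
invariants with the lowest weight homology of the Grassmannian integral, so that all linear
relations come from residue theorems. The cases $\osp_{6|4}$ and $\sll_{4|4}$ give the
classification of the algebraic Yangian invariants of the ABJM theory and of the
$\mathcal N=4$ super Yang--Mills theory.
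\end{abstract}

\section{Introduction}\label{sec:int}

The Yangian of $\osp_{N|2m}$ was defined by Arnaudon {\it et al.}~\cite{aacfr} by means of the
$R$-matrix
\[
R(u)=1-\frac Pu+\frac Q{u-\kappa},\qquad \kappa=\frac N2-m-1.
\]
Molev~\cite{mol} found its Drinfeld-type presentation, and the classification of its
finite-dimensional irreducible representations was recently completed by Huang and Lu~\cite{hl}.
We are concerned with the infinite-dimensional oscillator representations at $\kappa=0$,
through which this Yangian enters gauge theory. The Yangian of $\osp_{6|4}$ appears as a symmetry
of tree-level scattering amplitudes in the ABJM theory \cite{blm}, and the Yangian of
$\sll_{4|4}$ plays the same role in the $\mathcal N=4$ super Yang--Mills theory \cite{dhp}.
The basic problem raised by these discoveries is to find all {\em Yangian invariants}.

Invariants are produced by the Grassmannian contour integrals of \cite{acck} and \cite{ms}.
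Drummond and Ferro~\cite{df} and Korchemsky and Sokatchev~\cite{ks} showed that the symmetry
determines the integrand, and argued on this basis that all invariants arise in this way. Their
arguments obtain an integral representation by a formal Fourier transform and then impose the
symmetry on the integrand. This does not give a classification, because an integral does not
determine its integrand. Taking the Grassmannian as the starting point,
Arkani-Hamed {\it et al.}~\cite{abc} proposed a precise answer: the invariants are spanned by
the {\em on-shell functions} of positroid cells, and the relations between them are the
boundaries of cells of the next dimension. For $\osp_{6|4}$ the contour integral was found by
Lee~\cite{lee}, who left the uniqueness problem open; the corresponding on-shell functions were
studied in \cite{hw} and \cite{kl}.

On-shell functions are algebraic, whereas transcendental invariants also exist \cite{ell}.
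We will prove that, in both theories, the on-shell functions account for all algebraic
invariants, and we will find all relations between them. No integral representation and no
condition on the singularities will be assumed.

We treat two cases in parallel:
\begin{alignat*}{3}
&\text{type }D:\qquad &&\g=\osp_{2m+2|2m},\quad m\geqslant1,\qquad &&r=m+1;\\
&\text{type }A:\qquad &&\g=\sll_{m|m},\quad m\geqslant2, &&r=m.
\end{alignat*}
To each {\em site} $i=1,\dots,n$ attach variables
$x_i=(x_i^a)=(\la_i^1,\dots,\la_i^m\,|\,\eta_i^1,\dots,\eta_i^r)$, where the $\la_i^\alpha$ are
even and the $\eta_i^I$ are odd. Let $\Ac_n$ be the superalgebra of polynomial differential
operators in these variables, and set $\di_{ia}=\di/\di x_i^a$ and
$E_{ij}=\sum_a x_i^a\,\di_{ja}$. The oscillator representation realizes $\g$ by quadratic
elements of $\Ac_1$. Write $y_i$ for the copy of $y\in\g$ at the site $i$, and $\Cs_{ij}$ for
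the Casimir tensor of $\osp_{2m+2|2m}$, respectively $\gl_{m|m}$, placed at the sites $i$ and
$j$. The Yangian generators of levels zero and one act by
\begin{equation}\label{gens}
J(y)=\sum_i y_i\qquad\text{and}\qquad \wJ(y)=\sum_{i<j}\,[\,y_i,\Cs_{ij}],\qquad y\in\g.
\end{equation}
A vector in an $\Ac_n$-module is an {\em invariant} if it is annihilated by these operators.
In type $A$ we also impose the usual homogeneity conditions $E_{ii}F=0$ for all $i$.

Let $\Ab=\CC^{mn}$ be the space of the even variables, and let $Z\subset\Ab$ be an irreducible
closed subvariety. For a flat connection $M$ over the field $\CC(Z)$ we denote by $\Fc(Z,M)$ the
$\Ac_n$-module of distributions supported on $Z$ with coefficients in $M$. Its elements are
polynomial in the odd variables and may involve derivatives of delta functions. The
{\em algebraic invariants with support} $Z$ are the invariants in
$\Fc_Z=\Fc\big(Z,\ol{\CC(Z)}\big)$.

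Let $X$ be the Grassmannian of $k$-planes $C\subset\CC^n$. In type $D$ we require that $n=2k$
and that $C$ be isotropic for the standard symmetric form. Representing $C$ by a $k\times n$
matrix, put
\[
\de_C=\prod_{p=1}^k\de^{m|r}\Big(\sum_{j=1}^n c_{pj}\,x_j\Big).
\]
The on-shell functions are the branches of the integrals of $\de_C$ over families of planes built
from {\em cups} and {\em bridges}; see Definition~\ref{def:diag}. The Grassmannian integral has
the integrand $\mu_X\de_C$, where
\begin{equation}\label{mux}
\mu_X=\frac{d^{kn}C\ \de(CC^t)}{\operatorname{vol}{\rm GL}_k\ \Delta_1\cdots\Delta_k}
\quad\text{in type }D,\qquad
\mu_X=\frac{d^{kn}C}{\operatorname{vol}{\rm GL}_k\ \Delta_1\cdots\Delta_n}
\quad\text{in type }A,
\end{equation}
and $\Delta_a$ is the minor in the cyclically consecutive columns $a,\dots,a+k-1$.

We say that $Z$ is the {\em generic support} if $n\geqslant m$ and $Z=\Ab$ in type $A$, or if
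$n=2k\geqslant 2m$ and $Z$ is an irreducible component of the momentum conservation locus
$\sum_i\la_i^\alpha\la_i^\beta=0$ in type $D$. For generic $\la\in Z$ set
\[
Y_\la=\{C\in X\mid C\la=0\},\qquad e=\dim Y_\la,
\]
and let $Y^\circ_\la\subset Y_\la$ be the set where the denominator in \eqref{mux} does not
vanish. After a volume form on $Z$ is factored out, $\mu_X\de_C$ becomes an $e$-form
$\Theta_\la$ on $Y_\la^\circ$ with values in the Grassmann algebra. Let
\[
W_\la=W_{-2e}\,H_e(Y_\la^\circ,\CC)
\]
be the lowest step of the weight filtration. For any compactification of $Y^\circ_\la$ with
simple normal crossings, $W_\la$ is spanned by the small tori around the zero-dimensional strata,
subject to one relation, the residue theorem, for each one-dimensional stratum \cite{del}.

\begin{mthm}
The following statements hold in both types and for all $n$.

{\rm(i)} For every $Z$, the algebraic invariants with support $Z$ are precisely the linear
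combinations of the on-shell functions with support $Z$. They form a finite-dimensional space.

{\rm(ii)} If $M$ is a simple connection and $\Fc(Z,M)$ contains a nonzero invariant, then $M$
embeds into $\ol{\CC(Z)}$.

{\rm(iii)} Let $Z$ be the generic support and let $\la\in Z$ be generic. The map
$\gamma\mapsto\int_\gamma\Theta$ is an isomorphism from $W_\la$ onto the space of germs at $\la$
of the algebraic invariants with support $Z$. In type $A$ we take the direct sum of the spaces
$W_\la$ over $k=0,\dots,n-m$.
\end{mthm}

Parts (i) and (iii) are the first and second fundamental theorems for these invariants. By
part (ii), the hypothesis that an invariant is algebraic can be replaced by the hypothesis that
its coefficients generate a semisimple connection. We do not classify the invariants whose
connection is not semisimple. In Section~\ref{sec:rel} we deduce the presentation by positroid
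cells proposed in \cite{abc}, together with a dimension formula.

The proof rests on the reduction theorem of Section~\ref{sec:red}, which is a recursion of the
kind introduced for amplitudes in \cite{bcfw}, valid here for an arbitrary algebraic invariant.
The obstacle to such a recursion is that a given shift of two adjacent sites need not preserve
the support, and an algebraic function acquires branch points along the orbits of the shift. We
overcome it by factorizing the monodromy matrix at one value of the spectral parameter. This
forces one of the shifts to preserve both the support and the connection.

The description of invariants as eigenvectors of the monodromy matrix, and the fact that bridges
preserve invariance, are known; see \cite{abc}, \cite{bhly}, \cite{cdk} and \cite{fkks}. We
include short proofs in the generality that we need. For the use of the weight filtration in the
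theory of canonical forms see \cite{bd}.

\section{Basic properties of the invariants}\label{sec:bas}

In type $D$ let $V\subset\Ac_1$ be the span of all $x^a$ and $\di_a$. Then $\g$ is spanned by
the supersymmetrized products of two elements of $V$. The operators $\Om_{ij}=E_{ij}-E_{ji}$ span
a copy of $\mathfrak{so}_n$ commuting with $J(\g)$. The square $\Om_{12}^2$ is a $\g$-invariant
element of $(\g\oplus\CC)^{\ot2}$, so that $\Cs_{ij}$ is a nonzero multiple of $\Om_{ij}^2$ up to
an additive constant.

In type $A$ let $V$ be the span of the $\di_a$. The operators $x^a\di_b$ span $\gl_{m|m}$, its
derived subalgebra is $\g$, and $\Cs_{ij}$ is a nonzero multiple of $E_{ji}E_{ij}-E_{jj}$.

The normalization of $\Cs$ does not affect the notion of an invariant, and we choose it as is
convenient in each calculation. Brackets denote super-commutators. For $1\leqslant i<n$ set
\[
H_i=-\sqrt{-1}\;\Om_{i,i+1}\quad\text{in type }D,\qquad H_i=E_{i+1,i}\quad\text{in type }A.
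\]

Let $\Ec$ be an $\Ac_n$-module. Place $V$ at an auxiliary site $0$ and define $\g$-equivariant
maps
\[
\pi_i:V\ot\Ec\to\Ec\qquad\text{and}\qquad \iota_i:\Ec\to V\ot\Ec
\]
as follows. We let $\pi_i(v\ot G)=v_iG$, while $\iota_i$ is the action of $\Om_{0i}$ in type $D$
and of $E_{i0}$ in type $A$, regarded as elements of $V\ot\Ac_n$. For $i\ne j$ we have
$\pi_i\iota_j=\Om_{ij}$ and $\pi_i\iota_i=r-m=1$ in type $D$, whereas $\pi_i\iota_j=E_{ji}$ and
$\pi_i\iota_i=E_{ii}$ in type $A$.

The operator $S_i=\iota_i\pi_i$ equals $\Cs_{0i}$ up to normalization and an additive constant.
It satisfies $S_i^2=S_i$ in type $D$ and $S_i^2=(E_{ii}-1)S_i$ in type $A$. In type $A$ we
restrict it to the joint kernel of the $E_{jj}$, so that in both types $S_i^2=\ve S_i$ with a
sign $\ve$. Introduce the monodromy matrix
\[
T(u)=(u+S_1)\cdots(u+S_n).
\]
Up to normalization and a linear change of $u$, this is the image of the generator matrix of the
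Yangian; see \cite{fikk} for type $D$.

\begin{prop}\label{prop:mon}
If $F\in\Ec$ is an invariant, then there is $F(u)\in\Ec[u]$ such that
$T(u)(v\ot F)=v\ot F(u)$ for all $v\in V$.
\end{prop}

\begin{proof}
For $0\leqslant l\leqslant n$ let
\[
\wJ_l=\wJ(y)-\sum_{i\leqslant l}[y_0,S_i]+\sum_{i>l}[y_0,S_i].
\]
This is the level one generator for the ordering $1,\dots,l,0,l+1,\dots,n$ of the sites. We can
write $\wJ_{l-1}=B+[y_0,S_l]$ and $\wJ_l=B-[y_0,S_l]$, where $B$ involves the sites $0$ and $l$
only through the diagonal action and hence commutes with $L=u+S_l$. Therefore,
\[
\wJ_{l-1}L-L\,\wJ_l=[y_0,L^2]=(2u+\ve)\,[y_0,L],
\]
and so
\[
\wJ_0\,T(u)-T(u)\,\wJ_n=(2u+\ve)\,[y_0,T(u)].
\]
The sum $\sum_i[y_0,S_i]$ belongs to $\End V\ot J(\g)$, so that $\wJ_n$ annihilates $v\ot F$.
Expanding $T(u)=\sum_sT_s\,(u+\ve/2)^{n-s}$, we get
\[
2\,[y_0,T_{s+1}](v\ot F)=\wJ_0\,T_s(v\ot F).
\]

Suppose that $T_s(v\ot F)=v\ot F_s$ for all $v$, which holds for $s=0$. Since $T_s$ is
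equivariant, $J(\g)F_s=0$, and the right hand side equals $\pm\,v\ot\wJ(y)F_s$. Hence the image
of $T_{s+1}F\in\End V\ot\Ec$ in $(\End V/\CC)\ot\Ec$ is annihilated by the action of $\g$ on the
first factor. But $\End V/\CC$ has no nonzero $\g$-invariants: the invariants of the even
subalgebra are multiples of the parity operator, whose bracket with a nonzero odd element is not
a scalar. This completes the induction on $s$.
\end{proof}

\begin{cor}\label{cor:ker}
Let $n\geqslant1$ and let $F\in\Ec$ be a nonzero invariant. In type $A$ suppose that all
$\la_1^\alpha$ act injectively on $\Ec$ and that $\di_{na}F\ne0$ for some $a$. Then one of the
operators $H_1,\dots,H_{n-1}$ is not injective on $\Ec$.
\end{cor}

\begin{proof}
Up to a nonzero factor,
\[
T(0)=\iota_1\,H_1\cdots H_{n-1}\,\pi_n.
\]
By Proposition~\ref{prop:mon}, the vector $G=H_1\cdots H_{n-1}\,v_nF$ satisfies
$\iota_1G\in v\ot\Ec$. In type $D$ take $v=\la^1$ or $v=\di/\di\la^1$ so that $v_nF\ne0$. Then
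$G$ is annihilated by both $\eta_1^1$ and $\di/\di\eta_1^1$, and so $G=0$. In type $A$ take
$v=\di_a$. Then $\la_1^\alpha G=0$ for all $\alpha\ne a$, and again $G=0$.
\end{proof}

Next we describe the interaction of $\wJ(y)$ with the operators $H_i$. In type $D$ fix $i$ and
set $H=H_i$ and $v_\pm=v_i\pm\sqrt{-1}\,v_{i+1}$ for $v\in V$. Then $[H,v_\pm]=\pm v_\pm$. We
will call the eigenvalues of $H$ {\em weights}. The operators $v_+$ span the same space as the
$x_+^a$ and $\di/\di x_-^a$, and
\[
H=\sum_a\Big(x_+^a\frac{\di}{\di x_+^a}-x_-^a\frac{\di}{\di x_-^a}\Big).
\]
Hence a vector annihilated by all $v_+$ has weight $r-m=1$, and a vector annihilated by all $v_-$
has weight $-1$. If $y$ is the supersymmetrized product of $v$ and $w$, then
$y_i=\frac12(y_i+y_{i+1})+y_++y_-$ with $y_\pm=\frac14v_\pm w_\pm$. Computing $[y_i,H^2]$, we
find that, for a suitable normalization,
\begin{equation}\label{twoD}
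\wJ(y)=B(y)+y_+(H+1)-y_-(H-1),\qquad [H,B(y)]=0.
\end{equation}
Here $B(y)$ collects the terms of \eqref{gens} with pairs of sites other than $(i,i+1)$.

In type $A$ let $H=E_{pq}$ with $|p-q|=1$, and define $y_{pq}$ by replacing each $x^a\di_b$ in
$y$ by $x_p^a\,\di_{qb}$. We have
\[
[y_p,E_{qp}E_{pq}]=y_{pq}E_{qp}-y_{qp}E_{pq}+y_q-y_p,
\]
and the sum of the other terms of $\wJ(y)$ commutes with $H$. Thus, for a suitable normalization,
\begin{equation}\label{twoA}
[H,\wJ(y)]=b(y),\qquad b(y)=y_{pq}(E_{pp}-E_{qq}+2)-(y_p-y_q)H,\qquad [H,b(y)]=0.
\end{equation}

We say that a vector {\em has a cup} if, for some $i$, it is annihilated by all $v_+$ or by all
$v_-$ in type $D$, and by all $\di_{ia}$ or by all $x_i^a$ in type $A$.

\begin{lem}\label{lem:fin}
Let $F\in\Ec$ be an invariant.

{\rm(a)} In type $D$, if $F$ is a finite sum of vectors of integer weights, then $F$ is a sum of
two invariants which have cups.

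{\rm(b)} In type $A$, if $F$ is annihilated by a power of $H=E_{pq}$ and all $\la_p^\alpha$ act
injectively on $\Ec$, then $F$ has a cup.
\end{lem}

\begin{proof}
(a) By \eqref{twoD}, the parts of $F$ of even and odd weights are invariants, so we may treat
them separately. Let $G$ be the component of the highest weight $s$. Then $(s+1)\,y_+G=0$. If
$s\ne-1$, then $v_+w_+G=0$ for all $v,w\in V$. In this case either $G$ or a nonzero vector $w_+G$
is annihilated by all $v_+$, and so $s\in\{0,1\}$. Symmetrically, the lowest weight is at
least $-1$.

In the even case it follows that $F$ has weight $0$ and is annihilated by the squares of both
$\la_+^1$ and $\di/\di\la_+^1$. These squares generate the unit left ideal of the Weyl algebra,
so $F=0$. In the odd case $F=F_1+F_{-1}$. The vector $w_+F_1$ has weight $2$ and is annihilated
by all $v_+$, so it is zero. Likewise $w_-F_{-1}=0$. Now \eqref{twoD} gives
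$\wJ(y)F_{\pm1}=B(y)F_{\pm1}$, and comparing weights shows that both $F_{\pm1}$ are invariants.

(b) Suppose that $G=H^sF\ne0$ and $HG=0$. By \eqref{twoA},
\[
0=H^{s+1}\wJ(y)F=(s+1)\,b(y)\,G=2(s+1)^2\,y_{pq}\,G.
\]
Thus $\la_p^\alpha\,\di_{qa}G=0$ for $\alpha\ne a$, and hence $\di_{qa}G=0$ for all $a$. Since
$E_{qq}G=-sG$, we get $s=0$ and $F=G$.
\end{proof}

\section{Distributions and on-shell functions}\label{sec:dis}

By a {\em connection on} $Z$ we mean a $\CC(Z)$-vector space with a flat connection which is a
union of finite-dimensional subconnections. A simple connection is called {\em algebraic} if it
embeds into $\ol{\CC(Z)}$ or, equivalently, becomes trivial over this field. We will use two
standard facts: the connection $\ol{\CC(Z)}$ is semisimple, and semisimplicity is preserved by
extension and restriction of scalars along algebraic field extensions.

Let $\Lambda$ be the Grassmann algebra on all $\eta_i^I$. The module $\Fc(Z,M)$ is the tensor
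product of $\Lambda$ with the $D$-module direct image of $M$ from the generic point of $Z$ to
$\Ab$; see \cite[Ch.~1]{htt}. If $(s,t)$ are \'etale coordinates near that point, with
$Z=\{t=0\}$, then
\begin{equation}\label{normal}
\Fc(Z,M)=\bigoplus_\beta\,(M\ot\Lambda)\,\di_t^\beta\de(t).
\end{equation}
The construction is exact in $M$ and commutes with direct sums. A function which does not vanish
identically on $Z$ acts invertibly. A first order operator whose symbol is a vector field not
tangent to $Z$ acts injectively, as one sees from the terms of the highest order in $\di_t$.

The {\em cups} are the distributions $\de^{m|r}(x_\pm)$ on two adjacent sites in type $D$, and
the distributions $1$ and $\de^{m|m}(x_i)$ on one site in type $A$. The support of a cup is a
vector space.

\begin{lem}\label{lem:cup}
The product of a cup with a distribution $G$ on the remaining sites is an invariant if and only
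if $G$ is an invariant. Every nonzero vector in $\Fc(Z,M)$ which has a cup is such a product with
$G\in\Fc(Z',M')$, where $Z$ is the product of $Z'$ with the support of the cup. If $M$ is simple,
then $M'$ is simple and $M=\CC(Z)\ot M'$. If $M=\ol{\CC(Z)}$, then $M'=\ol{\CC(Z')}$.
\end{lem}

\begin{proof}
A cup spans a one-dimensional, hence trivial, $\g$-module. In type $D$ it is also annihilated by
the last two terms of \eqref{twoD}. Therefore, the operators \eqref{gens} act on the product as
the corresponding operators act on $G$. This proves the first claim.

If a linear coordinate annihilates a nonzero distribution, then \eqref{normal} shows that the
delta function of this coordinate factors out. If an even derivative $\di$ annihilates it, then
$\di$ is tangent to $Z$. Hence $Z$ splits off a line, and the coefficients lie in the kernel of
$\di$ in $M$. This kernel is a connection on the other factor of $Z$, and its extension of scalars
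to $\CC(Z)$ embeds into $M$. The remaining claims follow by applying these observations to one
variable at a time.
\end{proof}

Let $H$ be one of the $H_i$; in type $A$ we also allow $H=E_{i,i+1}$. It generates an action
$z\mapsto g_z$ of a group $\GG$ by linear substitutions, and we fix a form $\om$ on this group:
\begin{alignat*}{3}
&\GG=\CC^\times,\qquad &&g_z=z^H,\qquad &&\om=\frac{2\,dz}{z^2-1}\quad\text{in type }D,\\
&\GG=\CC, &&g_z=e^{zH}, &&\om=\frac{dz}{z}\quad\text{in type }A.
\end{alignat*}
We also write $g_z$ for the transformation of $\Ab$ by which this operator moves supports.

Suppose that $Z$ is not $\GG$-stable, and let $\widetilde Z$ be the closure of $\GG Z$. The map
$\GG\times Z\to\widetilde Z$ is generically finite, so that $M(z)=\CC(Z)(z)\ot M$ is a connection
on $\widetilde Z$. The direct image along the action map defines the {\em bridge}
\[
\Bc(G)=\int\om(z)\,g_zG\ \in\ \Fc\big(\widetilde Z,M(z)\big),\qquad G\in\Fc(Z,M).
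\]
The integration is performed against a delta function, and total derivatives integrate to zero.

\begin{lem}\label{lem:bri}
If $G$ is an invariant, then so is $\Bc(G)$.
\end{lem}

\begin{proof}
The vector $\Psi=g_zG$ is annihilated by $J(y)$ and by $g_z\wJ(y)g_z^{-1}$. In type $D$ we have
$H\Psi=z\,\di_z\Psi$, and \eqref{twoD} gives
\[
\wJ(y)\Psi=(1-z^2)\,y_+(H+1)\Psi-(1-z^{-2})\,y_-(H-1)\Psi
=(1-z^2)\,\di_z\big(z\,y_+\Psi+z^{-1}y_-\Psi\big).
\]
In type $A$ we have $H\Psi=\di_z\Psi$ and $E_{pp}\Psi=-E_{qq}\Psi=z\,\di_z\Psi$, and \eqref{twoA}
gives
\[
\wJ(y)\Psi=-z\,b(y)\Psi=-z\,\di_z\big(2z\,y_{pq}\Psi-(y_p-y_q)\Psi\big).
\]
Thus each operator in the definition of an invariant takes $\om\,\Psi$ to a total derivative.
\end{proof}

\begin{defin}\label{def:diag}
A {\em diagram} is a pair $(C,\mu)$, where $C$ is a $k\times n$ matrix depending on parameters
$z_1,\dots,z_d$ and $\mu=\om(z_1)\wedge\dots\wedge\om(z_d)$. It is required that $\de_C$ be
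obtained from the constant $1$ on zero sites by a sequence of operations of two kinds: inserting a
cup at any position, and applying an operator $g_z$ with a new parameter $z$.

Let $\Tc=\{(z,\la)\mid C(z)\la=0\}$. Then $\mu\,\de_C$ is a rational top form on $\Tc$ with
values in $\Lambda$. Suppose that the projection $\Tc\to\Ab$ is generically finite onto its
image, and let $Z$ be the closure of this image. Each embedding of $\CC(\Tc)$ into $\ol{\CC(Z)}$
over $\CC(Z)$ turns $\mu\,\de_C$ into an element of $\Fc_Z$. These elements are the
{\em on-shell functions with support} $Z$.
\end{defin}

The class of on-shell functions is closed under inserting cups and under bridges. By
Lemmas~\ref{lem:cup} and \ref{lem:bri}, it consists of invariants. The finiteness condition
implies $d\leqslant\dim X$, so there are only finitely many on-shell functions for a given $n$.

\section{The reduction theorem}\label{sec:red}

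\begin{thm}\label{thm:red}
Let $n\geqslant1$, let $M$ be a simple connection on $Z$, and let $F\in\Fc(Z,M)$ be an invariant
which is not a sum of invariants having cups. Then $Z$ is stable under the group $\GG$ generated
by one of the $H_i$, it is equivariantly birational to a product $\GG\times Z_0$, and $M=M_0(z)$
for a simple connection $M_0$ on $Z_0$.

Moreover, let $K=\ol{\CC(Z_0)}$ and let $N$ be any connection over $K$ containing $M_0$. Then in
$\Fc(Z,N(z))$ we have
\begin{equation}\label{rec}
F=\sum_c\Bc(G_c)+F',
\end{equation}
where $F'$ is a sum of invariants having cups, the sum over $c$ is finite and nonempty, and each
$G_c\in\Fc(Z_c,N)$ is a nonzero invariant. Here $Z_c\subset Z$ is a divisor and $K$ is an
algebraic closure of $\CC(Z_c)$.
\end{thm}

\begin{proof}
We first check the hypotheses of Corollary~\ref{cor:ker} in type $A$. Suppose that $\la_j=0$ on
$Z$ for some $j$. The eigenvalue of $E_{jj}$ on the product of $\di^\beta\de(\la_j)$ with a
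monomial of degree $b\leqslant m$ in $\eta_j$ is $b-m-|\beta|$. So $E_{jj}F=0$ forces $F$ to be a
multiple of $\de^{m|m}(x_j)$, contrary to the assumption. Furthermore, $F$ is annihilated by the
copy of $\sll_m$ acting on the even variables, so $Z$ is ${\rm SL}_m$-stable. Hence no
$\la_j^\alpha$ vanishes identically on $Z$, and all these coordinates act injectively. Finally,
$\di_{na}F\ne0$ for some $a$, since $F$ does not have a cup.

Thus, in both types, some $H=H_i$ is not injective on $\Fc(Z,M)$. It is then tangent to $Z$, so
$Z$ is $\GG$-stable. The action on $Z$ is nontrivial. In type $A$ this follows from the previous
paragraph. In type $D$ a trivial action would mean that $\la_i=\la_{i+1}=0$ on $Z$. Then
$\Fc(Z,M)$ would be a sum of weight spaces with integer weights, and Lemma~\ref{lem:fin} would
contradict the assumption on $F$.

Consequently, $Z$ meets an invariant open subset of $\Ab$ of the form $\GG\times U_0$. The
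coordinate $z$ on the first factor is one of the functions $(\la_\pm^\alpha)^{\pm1}$ in type $D$,
and $\pm\la_i^\alpha/\la_{i+1}^\alpha$ in type $A$. In this subset $Z=\GG\times Z_0$. Choose all
coordinates in \eqref{normal} other than $z$ to be functions on $U_0$, and use $g_z$ to pass to a
$\GG$-invariant frame of $\Lambda$. Then $H$ acts only on the coefficients in $M$, as $-z\di_z$
in type $D$ and as $-\di_z$ in type $A$. Its kernel $M_0\subset M$ is therefore nonzero. It is a
connection on $Z_0$, and $M_0(z)$ embeds into $M$. Since $M$ is simple, $M=M_0(z)$ and $M_0$ is
simple.

Set $\Fc=\Fc(Z,N(z))$, and let $\Fc^{\rm reg}\subset\Fc$ be the submodule of elements whose
coefficients, as functions of $z$, are regular on $\GG$. In type $D$ it is a sum of weight spaces
with integer weights, and in type $A$ the operator $H$ is locally nilpotent on it. For
$c\in\GG(K)$ let $Z_c\subset Z$ be the divisor $z=c$, with the function field $\CC(Z_0)(c)$.
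Partial fractions in $z$ give an exact sequence of $\Ac_n$-modules
\begin{equation}\label{seq}
0\to\Fc^{\rm reg}\to\Fc\to\bigoplus_{c\in\GG(K)}\Fc(Z_c,N)\to0.
\end{equation}
The last map takes principal parts, with the usual identification of $(z-c)^{-1}$ with
$\de(z-c)$. Hence the principal parts $G_c$ of $F$ are invariants, whatever the orders of the
poles.

The divisor $Z_c$ is not $\GG$-stable, so $\Bc(G_c)=\int\om(w)\,g_wG_c$ is defined. We regard it
as an element of $\Fc$ by putting $z=wc$ in type $D$ and $z=w+c$ in type $A$. It has poles only
where $\om(w)$ does, and its principal parts are the residues of the integrand. In type $A$ its
only principal part is $G_c$ at $z=c$. Therefore, $F'=F-\sum_c\Bc(G_c)$ belongs to
$\Fc^{\rm reg}$.

In type $D$ the operator $\sigma=g_{-1}$ acts on all terms of \eqref{seq}, and the principal
parts of $\Bc(G_c)$ are $G_c$ at $z=c$ and $-\sigma G_c$ at $z=-c$. We claim that
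\begin{equation}\label{odd}
\sigma F=-F.
\end{equation}
Indeed, $\sigma$ changes the signs of all variables at two sites, so it commutes with the
operators \eqref{gens}. Hence $F+\sigma F$ is an invariant; suppose that it is nonzero. Its
Laurent expansions at $z=0$ and $z=\infty$ are series of vectors in $\Fc^{\rm reg}$ of even
weights. The weights are bounded above in one series and below in the other, and the action of
$\Ac_n$ commutes with the expansions. If $G$ is the term of the highest weight $s$ in the first
series, then $(s+1)\,y_+G=0$ by \eqref{twoD}. Since $s$ is even, $(\la_+^\alpha)^2G=0$ for all
$\alpha$, and so $\la_+=0$ on $Z$. The second series gives $\la_-=0$ on $Z$. This contradicts the
nontriviality of the action and proves \eqref{odd}.

By \eqref{odd}, $G_{-c}=-\sigma G_c$. Taking one $c$ from each pair $\{c,-c\}$ of poles, we again
find that $F'=F-\sum_c\Bc(G_c)$ belongs to $\Fc^{\rm reg}$.

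In both types, $F'$ is an invariant by Lemma~\ref{lem:bri}, and it is a sum of invariants having
cups by Lemma~\ref{lem:fin}. If $F$ had no poles, then Lemma~\ref{lem:fin} would apply to $F$ in
$\Fc(Z,M)$, so the sum over $c$ is nonempty.
\end{proof}

\section{The Grassmannian form}\label{sec:gra}

Call a diagram {\em reduced} if the map $z\mapsto C(z)\in X$ is generically finite onto its
image. Call it {\em maximal} if, in addition, the image is dense in a component of $X$. The
diagram of an on-shell function is reduced. The operators $H$ generate $\mathfrak{so}_n$ in type
$D$ and $\sll_n$ in type $A$, and the corresponding groups are transitive on the components of
$X$. Therefore, every reduced diagram can be extended to a maximal one by adding bridges.
Starting with products of cups, we get a maximal diagram for each component.

In type $A$ we will use the following known facts; see \cite{abc}, \cite{kls} and
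\cite[Secs.~7, 9 and 13]{lam}. The positroid varieties $\Pi_f\subset X$ are normal and have
rational singularities. Each carries a rational top form $\om_f$, which equals $\pm\mu_X$ for
$\Pi_f=X$. Its poles are simple and lie along the positroid divisors $\Pi_g\subset\Pi_f$, and its
residues there are $\pm\om_g$. A reduced diagram is a parametrization by bridges of some $\Pi_f$;
it is birational and takes $\om_f$ to $\pm\mu$. Every $\Pi_f$ has such a parametrization.

\begin{prop}\label{prop:top}
For a maximal diagram, $\mu\,\de_C$ is a nonzero constant multiple of the pullback of
$\mu_X\de_C$.
\end{prop}

\begin{proof}
Only type $D$ needs a proof. We follow the idea used in \cite{df} and \cite{ks} for type $A$.
Diagrams do not depend on $m$, so we may take $m=k$. The support $Z$ is then a component of the
variety of isotropic $k$-frames, and the diagram defines on-shell functions. The distribution
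$\Xi=\de(\la^t\la)\,\de(\la^t\eta)$ on $Z$ is annihilated by all $\Om_{ij}$. Write an on-shell
function as $\varphi\,\Xi$ with an algebraic function $\varphi$. The form $\mu_X\de_C$ corresponds
in the same way to a constant multiple of $\varphi_0=(\Delta_1\cdots\Delta_k)^{-1}$, where now
$\Delta_a=\det(\la_a,\dots,\la_{a+k-1})$. The ratio $\psi=\varphi/\varphi_0$ is an algebraic
function on $X$, and we must show that it is constant.

Put $v_i=\la_i^1$ and take $y=(\la^1)^2$. We have
$[v_i^2,\Om_{ij}^2]=4v_iv_j\Om_{ij}+2v_i^2-2v_j^2$ and $\sum_iv_i^2=0$ on $Z$. Hence the equation
$\wJ(y)(\varphi\,\Xi)=0$ reads
\begin{equation}\label{pde}
\xi\varphi=\Big(\sum_j j\,v_j^2\Big)\varphi,\qquad \xi=\sum_{i<j}v_iv_j\,\Om_{ij}.
\end{equation}
The function $\varphi_0$ also satisfies \eqref{pde}. To see this, set $s_j=\sum_{i<j}v_i\la_i$.
Since $s_{n+1}=0$, we have $\xi\la_j=v_j(2s_j+v_j\la_j)$. Expand $s_a=\sum_j\rho_j\la_j$ over
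$j=a,\dots,a+k-1$. The first coordinate of this relation is $\sum_j\rho_jv_j=\sum_{i<a}v_i^2$,
and therefore
\[
\xi\log\Delta_a=\sum_{j=a}^{a+k-1}(v_j^2+2\rho_jv_j)=\sum_{i<a}v_i^2+\sum_{i<a+k}v_i^2.
\]
The sum of these expressions over $a=1,\dots,k$ is $\sum_i(n-i)\,v_i^2=-\sum_i i\,v_i^2$, as
required.

Thus $\xi\psi=0$. Fix a generic $C\in X$ and put $A_{ij}=(\Om_{ij}\psi)(C)$. The skew-symmetric
matrix $A$ represents a cotangent vector to $X$ at $C$, so it annihilates $C$. Write $A=U-U^t$
with $U$ strictly upper triangular. Any nonzero $v\in C$ is the first vector of a frame, so
$\xi\psi=0$ means that $v^tUv=0$ for all $v\in C$. Since $U$ and $U^t$ agree on $C$, polarization
gives $UC\subset C^\perp=C$.

A generic $C$ contains no nonzero vector supported on $k$ consecutive positions. Hence it has a
basis $c_1,\dots,c_k$ with $c_a$ supported on $\{a,\dots,a+k\}$. The vector $Uc_a=U^tc_a$ lies in
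$C$ and is supported on $\{a+1,\dots,a+k-1\}$, so it is zero. It follows that all rows and columns
of $U$ lie in $C$. The first $k+1$ columns are supported on the first $k$ positions and so vanish.
Then every row is supported on the last $k-1$ positions and vanishes too. Thus $A=0$ and
$d\psi=0$.
\end{proof}

\begin{lem}\label{lem:span}
Let $Z$ be the generic support and let $\la\in Z$ be generic. Every logarithmic $e$-form on
$Y_\la^\circ$ is a linear combination of the coefficients of $\Theta_\la$.
\end{lem}

\begin{proof}
Write $Y=Y_\la$, let $D$ be the divisor on $Y$ cut out by the denominator in \eqref{mux}, and let
$\mathcal L$ be the Pl\"ucker line bundle. We have
\[
\Theta_\la=\theta\cdot\prod_{p,I}\Big(\sum_jc_{pj}\,\eta_j^I\Big),
\]
where $\theta$ is a nowhere vanishing section of $\om_Y(D)\ot\mathcal L^{-r}$. Up to signs, the
coefficients of the second factor are all products of $r$ Pl\"ucker coordinates. Their span in
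$H^0(Y,\mathcal L^r)$ is preserved by the stabilizer of $\la$ and is nonzero on every component
of $Y$.

In type $A$ the variety $Y$ is the Grassmannian of $k$-planes in $\CC^{n-m}$, and
$H^0(Y,\mathcal L^r)$ is irreducible by the Borel--Weil theorem. In type $D$ it is a point if
$k=m$. For $k>m$ it is the variety of maximal isotropic subspaces of $\CC^{2k-2m}$, whose two
components give the non-isomorphic irreducible ${\rm SO}_{2k-2m}$-modules with the highest weights
$(r,\dots,r,\pm r)$. In all cases the span is the whole of $H^0(Y,\mathcal L^r)$. Hence the
coefficients of $\Theta_\la$ span $H^0(Y,\om_Y(D))$. This space contains the logarithmic forms,
since they have at most simple poles along each component of $D$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:pro}

We prove (i) and (ii) by induction on $n$ and, for a fixed $n$, on $\dim Z$. The case $n=0$ is
trivial.

For (i), it remains to show that every invariant $F\in\Fc_Z$ is a combination of on-shell
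functions. By decomposing $\ol{\CC(Z)}$ into simple connections, we may assume that
$F\in\Fc(Z,M)$ with a simple $M\subset\ol{\CC(Z)}$. Invariants having cups are combinations of
on-shell functions by Lemma~\ref{lem:cup} and the induction on $n$. If $F$ is not a sum of such
invariants, apply Theorem~\ref{thm:red}. The kernel of $\di_z$ in $\ol{\CC(Z)}$ is $K$, so that
$M_0\subset K$ and we may take $N=K$. Each $G_c$ in \eqref{rec} is then an algebraic invariant
whose support has smaller dimension. By the induction hypothesis it is a combination of on-shell
functions. Hence so are $\Bc(G_c)$ and $F$.

For (ii), suppose first that $\Fc(Z,M)$ contains a nonzero invariant which has a cup. Then the
connection $M'$ of Lemma~\ref{lem:cup} is algebraic by the induction on $n$, and hence so is $M$.
Otherwise, apply Theorem~\ref{thm:red} with $N=K\ot M_0$. This is a semisimple connection on
$Z_c$. Since $G_c\ne0$, the induction hypothesis provides an algebraic simple summand
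$P\subset N$. The multiplication map $K\ot_{\CC(Z_c)}P\to N$ is a nonzero map from a trivial
connection, so $N$ has a nonzero horizontal vector. This means that the dual of $M_0$ embeds into
$K$. Therefore, $M_0$ and $M=M_0(z)$ are algebraic.

To prove (iii), write $W(U)=W_{-2e}H_e(U,\CC)$ for any smooth variety $U$ of dimension $e$. We use
the following properties of mixed Hodge structures \cite{del}.
\begin{enumerate}
\item The space $W(U)$ is dual to ${\rm Gr}^W_{2e}H^e(U)$, and the logarithmic $e$-forms map onto
the latter space.
\item An $e$-fold iterated residue is a morphism $H^e(U)\to\CC(-e)$, and so it is given by a class
in $W(U)$.
\item A dominant generically finite morphism $U'\to U$ induces a surjection $W(U')\to W(U)$. For a
finite \'etale cover this follows from the trace map. For a dense open subset it holds because the
cohomology of degree $e$ with supports in the complement has weights at most $2e-2$.
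\end{enumerate}

For $\gamma\in W_\la$ the integral $\int_\gamma\Theta$ is a combination of iterated residues at
the zero-dimensional strata of a normal crossing compactification. Such a compactification and
its strata are defined over a finite extension of $\CC(Z)$, so the integral is algebraic. It is
also an invariant. Indeed, the calculation in Lemma~\ref{lem:bri} shows that, for any diagram, the
operators defining invariants take $\mu\,\de_C$ to total derivatives in the parameters. Hence the
integrals of $\mu\,\de_C$ over closed cycles in the generic fibres of $\Tc\to Z$ are invariants.
Applying this to maximal diagrams and using Proposition~\ref{prop:top} and property~3, we get the
claim for all $\gamma\in W_\la$.

If $\int_\gamma\Theta_\la=0$, then $\gamma$ annihilates all logarithmic $e$-forms by
Lemma~\ref{lem:span}. Hence $\gamma=0$ by property~1, and the map is injective.

By (i), the surjectivity will follow if every on-shell function with support $Z$ lies in the
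image. Its diagram has $\dim X-e$ parameters. Extend it to a maximal diagram by $e$ bridges, and
let $\Tc$ and $\Tc'$ be the varieties attached to the two diagrams. Then $\Tc$ is the locus in
$\Tc'$ where the new parameters equal the identity of $\GG$, and it is \'etale over a
neighbourhood of $\la$ in $Z$. The on-shell function corresponds to a point of $\Tc$ over $\la$,
and the new parameters are local coordinates on the fibre $\Tc'_\la$ at this point. The form $\om$
has a simple pole with residue $1$ at the identity. So, up to a sign, the iterated residue of the
form of the maximal diagram in these coordinates is the given on-shell function.

By property~2, this residue is the integral over a class in $W(U)$, where $U\subset\Tc'_\la$ is a
dense open subset which maps into $Y_\la^\circ$. The class is represented by a small torus varying
continuously with $\la$. By Proposition~\ref{prop:top}, the on-shell function is a constant
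multiple of the integral of $\Theta$ over the image of this class in $W_\la$. This completes the
proof of the Main Theorem.

\section{Positroid relations}\label{sec:rel}

We now make part (iii) explicit in type $A$. Fix $k\leqslant n-m$, and let $\mathcal I_k$ be the
space of algebraic invariants with support $\Ab$ and degree $mk$ in the odd variables. For generic
$\la$ the variety $Y_f=\Pi_f\cap Y_\la$ is either empty or of pure dimension $\dim\Pi_f-mk$. It is
normal and has rational singularities, being a generic fibre of a morphism defined on a vector
bundle over $\Pi_f$.

Let $B_q$ be the vector space whose basis consists of the connected components of all $Y_f$ with
$\dim\Pi_f=mk+q$. Fix the signs of the forms $\om_f$ and write
$\operatorname{Res}_{\Pi_g}\om_f=\epsilon_{fg}\,\om_g$. Define $\di:B_q\to B_{q-1}$ by sending a
component of $Y_f$ to the sum of the components of the divisors $Y_g$ which it contains, taken
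with the signs $\epsilon_{fg}$. A basis vector of $B_0$ is a solution of $C\la=0$ on a positroid
variety of dimension $mk$, and so it determines an on-shell function.

\begin{cor}\label{cor:pos}
This correspondence induces an isomorphism $B_0/\di B_1\cong\mathcal I_k$. Moreover,
\[
\dim\mathcal I_k=\sum_f(-1)^{\dim\Pi_f-mk}\,\big|\pi_0(Y_f)\big|,
\]
summed over all positroid varieties in the Grassmannian of $k$-planes in $\CC^n$.
\end{cor}

\begin{proof}
The map $B_0\to\mathcal I_k$ is surjective by part (i) of the Main Theorem. It vanishes on
$\di B_1$ by the residue theorem on the smooth projective curves $Y_f$. It remains to compare the
dimensions.

The signs $\epsilon_{fg}$ define a differential on the poset of positroid varieties, because the
double residues of a form along a subvariety of codimension two add up to zero. Let
$j:Y_\la^\circ\to Y_\la$ be the inclusion. We get a complex of sheaves
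\begin{equation}\label{shv}
0\to j_!\CC\to\CC_{Y_\la}\to\bigoplus_{\operatorname{codim}\Pi_f=1}\CC_{Y_f}\to
\bigoplus_{\operatorname{codim}\Pi_f=2}\CC_{Y_f}\to\cdots.
\end{equation}
The positroid varieties containing a given point of $Y_\la\setminus Y_\la^\circ$ form a nontrivial
interval in the affine Bruhat order \cite{kls}. By \cite{bj}, such an interval is the face poset,
including the empty face, of a regular cell decomposition of a ball. The stalk of \eqref{shv} at
this point is therefore the augmented cellular cochain complex of a ball. Thus \eqref{shv} is
exact.

Rational singularities are Du Bois \cite{kov}. Hence
${\rm Gr}_F^0H^q(Y_f)=H^q(Y_f,\mathcal O)$ agrees with the same space for a resolution of $Y_f$,
and so $W_0H^q(Y_f)=0$ for $q>0$. The weight zero part of the spectral sequence of \eqref{shv} now
gives
\[
H_q(B_\bullet,\di)\cong W_0H_c^{e-q}(Y_\la^\circ).
\]
Since $Y_\la^\circ$ is smooth and affine, the right hand side vanishes for $q>0$. For $q=0$ it is
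isomorphic to $W_\la$ by Poincar\'e duality. Both claims follow from part (iii) of the Main
Theorem.
\end{proof}

For $m=4$ this is the classification proposed in \cite{abc}. For instance, if $k=1$, then the
positroid varieties are the coordinate subspaces, and the formula gives
\[
\dim\mathcal I_1=\sum_{q\geqslant0}(-1)^q\binom{n}{5+q}=\binom{n-1}{4},
\]
which is the familiar number of independent $R$-invariants.

\begin{thebibliography}{99}
\small

\bibitem{abc}
N. Arkani-Hamed, J. Bourjaily, F. Cachazo, A. Goncharov, A. Postnikov and J. Trnka,
{\it Grassmannian geometry of scattering amplitudes}, Cambridge University Press, 2016;
arXiv:1212.5605.

\bibitem{acck}
N. Arkani-Hamed, F. Cachazo, C. Cheung and J. Kaplan,
{\it A duality for the $S$ matrix}, JHEP 03 (2010), 020.

\bibitem{aacfr}
D. Arnaudon, J. Avan, N. Cramp\'e, L. Frappat and E. Ragoucy,
{\it $R$-matrix presentation for super-Yangians $Y({\rm osp}(m|2n))$},
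J. Math. Phys. 44 (2003), 302--308.

\bibitem{bhly}
T. Bargheer, Y.-t. Huang, F. Loebbert and M. Yamazaki,
{\it Integrable amplitude deformations for $\mathcal N=4$ super Yang--Mills and ABJM theory},
arXiv:1407.4449.

\bibitem{blm}
T. Bargheer, F. Loebbert and C. Meneghelli,
{\it Symmetries of tree-level scattering amplitudes in $\mathcal N=6$ superconformal
Chern--Simons theory}, Phys. Rev. D 82 (2010), 045016.

\bibitem{bj}
A. Bj\"orner, {\it Posets, regular CW complexes and Bruhat order},
European J. Combin. 5 (1984), 7--16.

\bibitem{ell}
J. Bourjaily, N. Kalyanapuram, C. Langer, K. Patatoukos and M. Spradlin,
{\it Elliptic, Yangian-invariant ``leading singularity''}, Phys. Rev. Lett. 126 (2021), 201601.

\bibitem{bcfw}
R. Britto, F. Cachazo, B. Feng and E. Witten,
{\it Direct proof of the tree-level scattering amplitude recursion relation in Yang--Mills
theory}, Phys. Rev. Lett. 94 (2005), 181602.

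\bibitem{bd}
F. Brown and C. Dupont, {\it Positive geometries and canonical forms via mixed Hodge theory},
arXiv:2501.03202.

\bibitem{cdk}
D. Chicherin, S. Derkachov and R. Kirschner,
{\it Yang--Baxter operators and scattering amplitudes in $\mathcal N=4$ super-Yang--Mills theory},
Nucl. Phys. B 881 (2014), 467--501.

\bibitem{del}
P. Deligne, {\it Th\'eorie de Hodge II, III},
Publ. Math. IH\'ES 40 (1971), 5--57; 44 (1974), 5--77.

\bibitem{df}
J. M. Drummond and L. Ferro, {\it The Yangian origin of the Grassmannian integral},
arXiv:1002.4622.

\bibitem{dhp}
J. M. Drummond, J. M. Henn and J. Plefka,
{\it Yangian symmetry of scattering amplitudes in $\mathcal N=4$ super Yang--Mills theory},
JHEP 05 (2009), 046.

\bibitem{fkks}
R. Frassek, N. Kanning, Y. Ko and M. Staudacher,
{\it Bethe ansatz for Yangian invariants: towards super Yang--Mills scattering amplitudes},
Nucl. Phys. B 883 (2014), 373--424.

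\bibitem{fikk}
J. Fuksa, A. P. Isaev, D. Karakhanyan and R. Kirschner,
{\it Yangians and Yang--Baxter $R$-operators for ortho-symplectic superalgebras},
Nucl. Phys. B 917 (2017), 44--85.

\bibitem{htt}
R. Hotta, K. Takeuchi and T. Tanisaki,
{\it $D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem{hl}
B. Huang and K. Lu,
{\it Finite-dimensional irreducible representations of the super Yangians of types $\mathsf B$
and $\mathsf D$}, arXiv:2612.03857.

\bibitem{hw}
Y.-t. Huang and C. Wen, {\it ABJM amplitudes and the positive orthogonal Grassmannian},
JHEP 02 (2014), 104.

\bibitem{kl}
J. Kim and S. Lee, {\it Positroid stratification of orthogonal Grassmannian and ABJM amplitudes},
arXiv:1402.1119.

\bibitem{kls}
A. Knutson, T. Lam and D. Speyer, {\it Positroid varieties: juggling and geometry},
Compos. Math. 149 (2013), 1710--1752.

\bibitem{ks}
G. P. Korchemsky and E. Sokatchev,
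{\it Superconformal invariants for scattering amplitudes in $\mathcal N=4$ SYM theory},
Nucl. Phys. B 839 (2010), 377--419.

\bibitem{kov}
S. Kov\'acs, {\it Rational, log canonical, Du Bois singularities: on the conjectures of Koll\'ar
and Steenbrink}, Compos. Math. 118 (1999), 123--133.

\bibitem{lam}
T. Lam, {\it Totally nonnegative Grassmannian and Grassmann polytopes},
Current Developments in Mathematics 2014; arXiv:1506.00603.

\bibitem{lee}
S. Lee, {\it Yangian invariant scattering amplitudes in supersymmetric Chern--Simons theory},
arXiv:1007.4772.

\bibitem{ms}
L. Mason and D. Skinner,
{\it Dual superconformal invariance, momentum twistors and Grassmannians}, JHEP 11 (2009), 045.

\bibitem{mol}
A. I. Molev, {\it A Drinfeld-type presentation of the orthosymplectic Yangians},
arXiv preprint, 2021.

\end{thebibliography}

\end{document}
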